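\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\usepackage{enumerate}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\stmt}[1]{\vspace{6pt}\noindent\textbf{#1.}}
\newcommand{\pf}{\vspace{6pt}\noindent\emph{Proof.} }

\begin{document}

\title{Entanglement and Designs of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graydon and Appleby proved that a \textsc{povm}, measured on both halves of a bipartite pure state, is a conical 2-design exactly when the Euclidean norm of the outcome distribution determines a regular entanglement monotone. They left open whether regularity can be dropped, and whether there is a counterpart for multipartite entanglement and conical $t$-designs. We answer both questions. For any number of parties, any non-trivial finite local \textsc{povm}s and any order $t\in[0,\infty]$, we decide when the R\'enyi entropy of the outcomes determines a non-constant monotone. If the parties use the same \textsc{povm}, it determines a continuous monotone if and only if $t\ge 2$ is an integer and the \textsc{povm} is a conical $t$-design. The $\ell_t$ norm of the outcome distribution then cannot decrease on average under local measurements. In every other case the only candidate is the indicator function of the entangled states. We characterize the \textsc{povm}s for which it occurs, and construct ones which are not designs for every dimension $d\ge2$ and integer $t\ge2$ except $d=t=2$, where there are none.
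\end{abstract}

\maketitle

\section{I. INTRODUCTION}

Designs are a standard tool for detecting and quantifying entanglement with local measurements~\cite{Spengler,Ketterer,Coffman,Siudzinska,WangZhou,WangMa}. Most results in the area start from a design and deduce something about entanglement. Graydon and Appleby~\cite{GA} found one which also runs the other way. Suppose two parties measure the same \textsc{povm} on a pure state. Then the \textsc{povm} is a conical 2-design precisely when some \emph{regular} entanglement monotone is a function of the Euclidean norm of the outcome distribution. Here regular means that every level set in the pure states has empty interior. They left two questions open. Does the equivalence survive without regularity? Is there anything like it for more parties and for designs of higher order? We settle both by means of a single classification.

The first ingredient is Vidal's notion of an entanglement monotone~\cite{Vidal}. Let $\mathcal{H}=\mathcal{H}_1\otimes\dots\otimes\mathcal{H}_n$, where $n\ge2$ and $\mathcal{H}_j$ has fixed finite dimension $d_j\ge2$. Write $\mathcal{S}$ for the set of unit vectors in $\mathcal{H}$, and call $\Psi\in\mathcal{S}$ entangled if it is not a product of $n$ local vectors. On $\mathcal{S}$ a monotone is a real function satisfying
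\begin{equation}
M(\Psi)\ge\sum_k q_k M(\Psi_k)
\label{mono}
\end{equation}
for all operators $K_k$ on a single factor with $\sum_kK_k^\dagger K_k=I$, where $q_k=\|K_k\Psi\|^2$ and $\Psi_k=K_k\Psi/\sqrt{q_k}$. Conversely, any bounded function obeying Eq.~\eqref{mono} extends to a monotone on mixed states by the convex roof~\cite{Vidal,Horodecki}. We therefore work on $\mathcal{S}$ throughout.

Eq.~\eqref{mono} implies that $M$ is a local unitary invariant. Measuring each party in a basis shows that it is least on the product states, and we subtract a constant so that it vanishes there. The crudest example is the function $\chi$ which is $0$ on product states and $1$ on entangled states. Its convex roof is the entangled weight in the best separable approximation~\cite{Lewenstein,Karnas}.

The second ingredient is a graded version of the design property. Our \textsc{povm}s have finitely many effects, all non-zero. They are also non-trivial, meaning that some effect is not a multiple of $I$. For an integer $t\ge2$, a \textsc{povm} $E=\{E_\alpha\}$ is a \emph{conical $t$-design}~\cite{GAconical} if
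\begin{equation}
N=\sum_\alpha E_\alpha^{\otimes t}
\end{equation}
commutes with $U^{\otimes t}$ for every unitary $U$. For $\sigma\ge0$ put
\begin{equation}
Q(\sigma)=\sum_\alpha\bigl[\Tr(E_\alpha\sigma)\bigr]^t=\Tr\bigl(N\sigma^{\otimes t}\bigr).
\end{equation}
We say that $E$ has \emph{depth $R$} (at order $t$) if $Q(U\sigma U^\dagger)=Q(\sigma)$ for all $U$ whenever $\rank\sigma\le R$. A conical $t$-design has every depth. Depth $1$ means only that $Q$ is constant on pure states.

We also need the notion of a \emph{blind plane}. This is a two dimensional subspace whose unit vectors all give the same outcome probabilities, or equivalently one on which every effect compresses to a multiple of the identity. A \textsc{povm} for which every plane is blind is trivial.

Now let party $j$ measure a \textsc{povm} $E^j$, with associated function $Q_j$. Let $r_j$ be the largest rank of its effects, and set $R_j=\prod_{i\ne j}r_i$. The outcome distribution $\vec p$ has entries
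\begin{equation}
p_{\bm\alpha}=\langle\Psi|E_{\bm\alpha}|\Psi\rangle,\qquad
E_{\bm\alpha}=E^1_{\alpha_1}\otimes\dots\otimes E^n_{\alpha_n}.
\end{equation}
Its R\'enyi entropy of order $t$ is
\begin{equation}
H_t=\frac{\log P}{1-t},\qquad P=\|\vec p\|_t^t=\sum_{\bm\alpha}p_{\bm\alpha}^t ,
\end{equation}
with the usual limits at $t=0,1,\infty$. We say that $H_t$ \emph{determines} $M$ if $M$ is not constant and $M=f(H_t)$ on $\mathcal{S}$. Nothing is assumed about the function $f$. Consider the following two conditions.
\begin{enumerate}[(A)]
\item $t\in\{2,3,\dots\}$ and each $E^j$ has depth $R_j$.
\item $t\in\{2,3,\dots\}$, each $E^j$ has depth $1$, and at most one party's \textsc{povm} has a blind plane.
\end{enumerate}
Whenever each $E^j$ has depth $1$ we write $\kappa_j$ for the value of $Q_j$ on pure states, and $\kappa=\prod_j\kappa_j$.

\stmt{Theorem 1} Let $n\ge2$ and $0\le t\le\infty$.
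\begin{enumerate}[(i)]
\item Condition (A) holds if and only if $H_t$ determines a continuous entanglement monotone. One such monotone is
\begin{equation}
M_t(\Psi)=\kappa^{1/t}-\|\vec p\|_t ,
\label{Mt}
\end{equation}
which is regular and vanishes exactly on the product states.
\item Condition (B) holds if and only if $H_t$ determines some entanglement monotone, continuous or not.
\item If (A) fails, every monotone determined by $H_t$ is a positive multiple of $\chi$.
\item If all parties use the same \textsc{povm}, then (A) holds if and only if $t\in\{2,3,\dots\}$ and that \textsc{povm} is a conical $t$-design.
\end{enumerate}

By (iii), the word ``continuous'' in (i) may be replaced by ``regular''. The characterization in ref.~\cite{GA} is then the case of $n=t=2$ and equal \textsc{povm}s. In fact much less than regularity suffices: it is enough that the monotone takes different values on some pair of entangled states. That last hypothesis cannot be removed. We will exhibit \textsc{povm}s which satisfy (B) without being designs, so that the strengthening proposed in ref.~\cite{GA} is true for qubits and false in every higher dimension.

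Sections~II--IV contain the proof of Theorem~1. In Section~V we construct the exceptional \textsc{povm}s. In Section~VI we relate the monotones $M_t$ to earlier work, and show that together they decide the convertibility of bipartite pure states.

\section{II. THEOREM 1: NECESSITY}

In this section $t\ge2$ is an integer, and we show that conditions (A) and (B) lead to monotones. We begin by locating the maximum of $P$. Let $\rho_j$ be the reduced density matrix of party $j$.

\stmt{Lemma 2} Suppose each $E^j$ has depth $1$. Then $P\le\kappa$, with equality on product states. If $P(\Psi)=\kappa$ then, for each $j$, every plane in the support of $\rho_j$ is blind for $E^j$. Equality is confined to the product states if and only if (B) holds.

\pf On a product state $\vec p$ factorizes, so $P=\kappa$. Since $Q_i$ is convex and homogeneous, the spectral decomposition gives $Q_i(\sigma)\le\kappa_i(\Tr\sigma)^t$ for all $\sigma\ge0$. Apply this to the unnormalized states of party $i$ conditioned on the outcomes of any set of other parties. It shows that the sum of $t$-th powers of a joint distribution is at most $\kappa_i$ times the corresponding sum for the marginal with party $i$ removed. Removing all parties except $j$ in turn, we find
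\begin{equation}
P\le Q_j(\rho_j)\prod_{i\ne j}\kappa_i\le\kappa .
\end{equation}

If $P=\kappa$ then $Q_j(\rho_j)=\kappa_j$. For any unit vector $\psi$ in the support of $\rho_j$ we can write $\rho_j=w|\psi\rangle\langle\psi|+(1-w)\rho'$, with $\rho'$ a density matrix and $0<w<1$. The strict convexity of $x^t$ forces $\psi$ and $\rho'$ to give the same probabilities, which are then those of $\rho_j$. So every plane in the support is blind.

If (B) holds it follows that equality makes at least $n-1$ of the $\rho_j$ pure, so that $\Psi$ is a product state. Suppose instead that two parties have blind planes, and fix a product state of the others. All states of the two parties in the tensor product of those planes then give the same $\vec p$. Some are entangled and some are not, so equality is not confined to product states. $\square$

\vspace{6pt}
Under (B), therefore, $\chi$ is $0$ where $P=\kappa$ and $1$ where $P<\kappa$. Thus $H_t$ determines $\chi$.

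Next we check that (A) implies (B). Suppose that (A) holds and that $E^i$ and $E^j$, with $i\ne j$, both have blind planes. Some effect of $E^i$ compresses to a non-zero multiple of the identity on a plane, so $R_j\ge r_i\ge2$. The maximally mixed state on the blind plane of $E^j$ has $Q_j=\kappa_j$. Since $E^j$ has depth $2$, the same is true of every plane. By the strict convexity argument above every plane is then blind, contrary to non-triviality.

It remains to show that (A) makes $M_t$ a monotone. Fix a party $j$ and write
\begin{equation}
\Psi=\sum_{a,b}X_{ab}\,|a\rangle\otimes|b\rangle ,
\end{equation}
where $|a\rangle$ and $|b\rangle$ run over orthonormal bases for party $j$ and for the other parties respectively. Let $F_\beta$ be the transposes of the product effects of the other parties. They are positive semi-definite, and their largest rank is $R_j$. With $\sigma_\beta=XF_\beta X^\dagger$ we have
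\begin{equation}
p_{\alpha,\beta}=\Tr\bigl(E^j_\alpha\sigma_\beta\bigr),\qquad
P=\sum_\beta Q_j(\sigma_\beta).
\label{cond}
\end{equation}

Let party $j$ apply operators $K_k$ as in Eq.~\eqref{mono}. Then $\sigma_\beta$ is replaced by $K_k\sigma_\beta K_k^\dagger$. Following a device familiar from refs.~\cite{Vidal,Barnum}, we use the fact that $BB^\dagger$ and $B^\dagger B$ are unitarily equivalent for any square matrix $B$. Thus $K_k\sigma_\beta K_k^\dagger$ is unitarily equivalent to
\begin{equation}
\tau_{\beta k}=\sigma_\beta^{1/2}K_k^\dagger K_k\,\sigma_\beta^{1/2}.
\end{equation}
Both have rank at most $R_j$, so by (A) they give the same value of $Q_j$. Let $\vec v_k$ be the vector with entries $\Tr(E^j_\alpha\tau_{\beta k})$. Then
\begin{equation}
\|\vec v_k\|_t^t=\sum_\beta Q_j\bigl(K_k\sigma_\beta K_k^\dagger\bigr)=q_k^t\,\|\vec p(\Psi_k)\|_t^t .
\end{equation}
Also $\sum_k\tau_{\beta k}=\sigma_\beta$, so $\sum_k\vec v_k=\vec p(\Psi)$. The triangle inequality now gives
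\begin{equation}
\|\vec p(\Psi)\|_t\le\sum_kq_k\|\vec p(\Psi_k)\|_t ,
\label{normmono}
\end{equation}
which is Eq.~\eqref{mono} for $M_t$.

The function $M_t$ is continuous, and by Lemma~2 it vanishes exactly on product states. It is regular because $P$ is a polynomial which is not constant on the sphere $\mathcal{S}$, and hence not constant on any non-empty open subset.

\section{III. LOCAL UNITARY INVARIANCE}

For the converse we need to know when $H_t$ is itself a local unitary invariant. The first lemma shows that the order must be an integer. The second extends Lemma~2 of ref.~\cite{GA}.

\stmt{Lemma 3} Let $0<t<\infty$. If $H_t$ is constant on product states, then $t\in\{2,3,\dots\}$ and each $E^j$ has depth~$1$.

\pf Put $\phi(p)=p^t$ if $t\ne1$, and $\phi(p)=p\log p$ if $t=1$. Since $H_t$ is additive on product states, $\sum_\alpha\phi(\langle\psi|E^j_\alpha|\psi\rangle)$ is constant on the unit vectors of each $\mathcal{H}_j$. So we need only prove the assertion about $t$.

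Fix $j$. Choose orthonormal eigenvectors $e_1,e_2$ of some effect, belonging to different eigenvalues. In the state $\cos(\theta/2)e_1+\sin(\theta/2)e_2$ the probabilities $p_\alpha(\theta)$ are non-negative trigonometric polynomials of degree at most one, and they are not all constant. Discard the constant ones. The rest have the form
\begin{equation}
p_\alpha(\theta)=b_\alpha\bigl[\cosh y_\alpha-\cos(\theta-x_\alpha)\bigr]
\end{equation}
with $b_\alpha>0$, $y_\alpha\ge0$ and $x_\alpha$ real. Their complex zeros are $x_\alpha\pm iy_\alpha$ modulo $2\pi$, and $\sum_\alpha\phi(p_\alpha)$ is constant for real $\theta$.

Relabel so that $y_1$ is least, and shift $\theta$ so that $x_1=0$. Let $\gamma$ be the closed segment from $0$ to $iy_1$. Any $p_\alpha$ with a zero on $\gamma$ is a positive multiple of $p_1$. Together these terms contribute $c\,\phi(p_1)+c'p_1$ to the sum, with $c>0$. Every other term extends holomorphically from a real neighbourhood of $0$ to a convex neighbourhood of $\gamma$. Consequently there is a function $g$, holomorphic near $\gamma$, which equals $\phi(p_1)$ for small real $\theta$.

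If $y_1=0$, then $p_1$ has a double zero at $0$. The function $g$ is even and not identically zero, so it vanishes there to some even order $2m$. If $y_1>0$, then $p_1(iy)=b_1(\cosh y_1-\cosh y)$ is positive for $0\le y<y_1$ and has a simple zero at $y=y_1$. By analytic continuation $g(iy)=\phi(p_1(iy))$ on this range, and $g$ vanishes at $iy_1$ to some integer order $m$. In both cases $\phi(p)/p^m$ has a finite non-zero limit as $p\downarrow0$. This rules out $p\log p$ and all non-integer powers. $\square$

\stmt{Lemma 4} Let $0<t<\infty$. Then $H_t$ is a local unitary invariant if and only if (A) holds. Moreover, for integer $t\ge2$, a \textsc{povm} of depth $R$ is a conical $t$-design if its effects all have rank at most $R$, or if $R\ge t$.

\pf By Lemma~3 we may assume that $t\ge2$ is an integer. We use Schur--Weyl duality~\cite{Fulton},
\begin{equation}
(\mathbb{C}^d)^{\otimes t}=\bigoplus_\lambda V^d_\lambda\otimes S_\lambda .
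\end{equation}
Here $\lambda$ runs over the partitions of $t$, and $S_\lambda$ is an irreducible representation of the symmetric group. The space $V_\lambda^d$ is an irreducible representation of $\mathrm{U}(d)$, or is zero if the number of rows $\ell(\lambda)$ exceeds $d$. For a $d\times d'$ matrix $X$ we have $X^{\otimes t}=\bigoplus_\lambda\pi_\lambda(X)\otimes I$.

Two standard facts are needed. First, the powers $X^{\otimes t}$ span all the maps which commute with permutations. So the tuples $(\pi_\lambda(X))_\lambda$ span $\bigoplus_\lambda\mathrm{Hom}(V_\lambda^{d'},V_\lambda^d)$. Second, if $F\ge0$ then $\pi_\lambda(F)\ge0$, and its trace is a Schur polynomial in the eigenvalues of $F$. So $\pi_\lambda(F)\neq0$ exactly when $\ell(\lambda)\le\rank F$.

Let $E$ be a \textsc{povm} on $\mathbb{C}^d$ and put $N_\lambda=\sum_\alpha\pi_\lambda(E_\alpha)$. Let $F_\beta$ be any finite family of positive semi-definite $d'\times d'$ matrices with largest rank $R$. We claim that the following are equivalent.
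\begin{enumerate}[(a)]
\item $E$ has depth $R$.
\item For every $X$, the sum $\sum_\beta Q(UXF_\beta X^\dagger U^\dagger)$ is independent of $U\in\mathrm{U}(d)$.
\item $N_\lambda$ is a multiple of the identity whenever $\ell(\lambda)\le R$.
\end{enumerate}
Clearly (a) implies (b). Also (c) implies (a), because only blocks with $\ell(\lambda)\le\rank\sigma$ contribute to $\Tr(N\sigma^{\otimes t})$.

Assume (b). Fix $U$, and put
\begin{equation}
\Delta=(U^\dagger)^{\otimes t}NU^{\otimes t}-N,\qquad L=\sum_\beta F_\beta^{\otimes t},
\end{equation}
with blocks $\Delta_\lambda$ and $L_\lambda$. Then
\begin{equation}
\Tr\bigl(\Delta X^{\otimes t}L\,(Y^\dagger)^{\otimes t}\bigr)=0
\label{polar}
\end{equation}
whenever $Y=X$. A polynomial in complex variables and their conjugates which vanishes identically has zero coefficients, so Eq.~\eqref{polar} holds for all $X$ and $Y$. By the first fact,
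\begin{equation}
\Tr\bigl(\Delta_\lambda AL_\lambda B^\dagger\bigr)=0
\end{equation}
for every $\lambda$ and all $A,B\in\mathrm{Hom}(V_\lambda^{d'},V_\lambda^d)$. If $\ell(\lambda)\le R$, the second fact supplies a vector $u$ with $\langle u|L_\lambda|u\rangle>0$. Taking $A=|x\rangle\langle u|$ and $B=|y\rangle\langle u|$ gives $\langle y|\Delta_\lambda|x\rangle=0$ for all $x,y$. Thus $N_\lambda$ commutes with every $\pi_\lambda(U)$, and Schur's lemma gives (c).

In view of Eq.~\eqref{cond}, the equivalence of (a) and (b) says that $P$ is invariant under the unitaries of party $j$ if and only if $E^j$ has depth $R_j$. This proves the first assertion. For the second, note that every $R$ arises from some family $F_\beta$, so (a) always implies (c). If the effects have rank at most $R$, the blocks with $\ell(\lambda)>R$ vanish. If $R\ge t$, there are no such blocks. Either way every $N_\lambda$ is a multiple of the identity. $\square$

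\vspace{6pt}
When all parties use the same \textsc{povm} we have $R_j=r_j^{\,n-1}\ge r_j$. So Lemma~4 proves part (iv) of Theorem~1.

\section{IV. THEOREM 1: SUFFICIENCY}

As observed in ref.~\cite{GA}, if $f(H_t)$ is a local unitary invariant then $f$ is constant on the interval which $H_t$ sweeps out along any local unitary orbit. A single such interval of positive length contradicts regularity. To do without regularity we show that these intervals cover nearly the whole range of $H_t$. Below, functions on $\mathcal{S}$ are extended to non-zero vectors by normalization.

\stmt{Lemma 5} Let $0<t<\infty$, and suppose that $H_t$ is not a local unitary invariant. Then any local unitary invariant of the form $M=f(H_t)$ takes at most countably many values.

\pf Choose a local unitary $U$ for which the continuous function $g(\Psi)=H_t(U\Psi)-H_t(\Psi)$ is not identically zero. Let $\Omega$ be the complement in $\mathcal{H}$ of the kernels of all the operators $E_{\bm\alpha}$ and $E_{\bm\alpha}U$. These are finitely many proper complex subspaces, so $\Omega$ is open, dense and connected. On $\Omega$ all the probabilities involved are positive, so $g$ is real analytic there. Hence $\Omega'=\{\Psi\in\Omega\colon g(\Psi)\ne0\}$ is dense.

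Take $\Psi_0,\Psi_1\in\Omega'$. The complex line $(1-z)\Psi_0+z\Psi_1$ meets each excluded subspace for at most one value of $z$. So there is a circular arc from $z=0$ to $z=1$ along which it stays in $\Omega$. On this compact arc $g$ is analytic and not identically zero, and so has finitely many zeros. By the intermediate value theorem, all but finitely many numbers between $H_t(\Psi_0)$ and $H_t(\Psi_1)$ belong to $H_t(\Omega')$. Now let $\Psi_0$ and $\Psi_1$ run through sequences converging to a minimizer and a maximizer of $H_t$. It follows that $H_t(\mathcal{S})\setminus H_t(\Omega')$ is countable.

If $\Psi\in\Omega'$, then $H_t$ maps the local unitary orbit of $\Psi$, which is connected, onto an interval of positive length. So $M(\Psi)=f(x)$ for some rational $x$. Thus $f$ takes countably many values on $H_t(\Omega')$, and hence on $H_t(\mathcal{S})$. $\square$

\vspace{6pt}
Now suppose that $H_t$ determines a monotone $M$, and that (A) fails. We will show that (B) holds and that $M$ is a positive multiple of $\chi$. Since $\chi$ is discontinuous and (A) implies (B), this will complete the proof of Theorem~1. Assume first that $0<t<\infty$. By Lemmas~4 and~5, $M$ takes countably many values.

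\emph{Step 1: $M$ is invariant under invertible local operators.} Let $A$ be invertible on one factor, and put $c=\|A\|^2\|A^{-1}\|^2$. Apply Eq.~\eqref{mono} with $K_1=A/\|A\|$ and $K_2=(I-K_1^\dagger K_1)^{1/2}$. Since $q_1\ge1/c$ and $M\ge0$, we get $M(A\Psi)\le cM(\Psi)$. Combining this with the same argument for $A^{-1}$,
\begin{equation}
c^{-1}M(\Psi)\le M(A\Psi)\le c\,M(\Psi).
\end{equation}
This holds for every $\Psi$, and $c\to1$ as $A\to I$. So $A\mapsto M(A\Psi)$ is continuous on $\mathrm{GL}(d_j,\mathbb{C})$. That group is connected and the function takes countably many values, so it is constant.

\emph{Step 2: $H_t$ is constant on product states.} Let $O_\Psi\subset\mathcal{S}$ be the set of states obtained from $\Psi$ by invertible local operators and normalization. It is connected, and $M$ is constant on it. Its closure contains every product state. To see this, choose a product state $\psi_1\otimes\dots\otimes\psi_n$ not orthogonal to $\Psi$, apply $\bigotimes_j(|\psi_j\rangle\langle\psi_j|+\epsilon I)$ to $\Psi$, and let $\epsilon\downarrow0$. This gives one product state, and local unitaries give the rest.

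Take $\Psi$ with $M(\Psi)>0$, and let $J$ be the interval $H_t(O_\Psi)$. The values of $H_t$ on product states lie in the closure of $J$. They do not lie in $J$, because $f$ is zero at those values and positive on $J$. So they are endpoints of $J$. The product states form a connected set, so there is only one such value.

\emph{Step 3: $M$ is a multiple of $\chi$.} By Lemma~3, $t\ge2$ is an integer and each $E^j$ has depth $1$. We may therefore regard $M$ as a function of $P$ and apply Lemma~2. Where $P=\kappa$ we have $M=0$. If $P(\Psi)<\kappa$, then the interval $P(O_\Psi)$ has $\kappa$ in its closure, and so contains $[P(\Psi),\kappa)$. Any two such intervals overlap. Hence $M$ takes a single value $b$ on $\{P<\kappa\}$, and $b>0$ since $M$ is not constant.

It follows that the set $\{P=\kappa\}=\{M=0\}$ is invariant under local unitaries. If it contained an entangled state, some $\rho_j$ would have rank at least $2$, and we could rotate its support to contain any given plane. By Lemma~2 every plane would be blind for $E^j$, which is impossible. So $\{P=\kappa\}$ is the set of product states. Thus $M=b\chi$, and (B) holds by Lemma~2.

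Finally we show that $H_0$ and $H_\infty$ determine no monotone. For fixed $\Psi$ each $p_{\bm\alpha}(U\Psi)$ is an analytic function on the connected group of local unitaries. Its Haar average is $m_{\bm\alpha}=\Tr E_{\bm\alpha}/\dim\mathcal{H}>0$. Every orbit therefore contains a state for which all the probabilities are positive. Such states have the same $H_0$, so an invariant $f(H_0)$ is constant.

For $t=\infty$, suppose that $M$ is a non-constant monotone which is a function of $h=\max_{\bm\alpha}p_{\bm\alpha}$. If $h$ is constant on an orbit, then one of the finitely many closed sets $\{U\colon p_{\bm\alpha}(U\Psi)=h\}$ has non-empty interior. By analyticity $p_{\bm\alpha}=h=m_{\bm\alpha}$ on the whole orbit. On every other orbit $h$ takes a rational value. So $M$ takes countably many values. Steps~1 and~2, which use no property of $H_t$ except continuity, then show that $h$ is constant on the orbit of product states. Hence some $p_{\bm\alpha}$ equals $h=m_{\bm\alpha}$ on all product states. Their projectors span the operators on $\mathcal{H}$, so $E_{\bm\alpha}=m_{\bm\alpha}I$. Every other product effect attains its largest eigenvalue on a product state, and so is at most $m_{\bm\alpha}I$. Thus $h$ is constant on $\mathcal{S}$, a contradiction. This completes the proof of Theorem~1.

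\section{V. EXCEPTIONAL MEASUREMENTS}

Call a \textsc{povm} \emph{exceptional} at order $t$ if it has depth $1$ and no blind plane, but is not a conical $t$-design. By Theorem~1 these are exactly the \textsc{povm}s which, when used by all parties, yield a monotone without being designs.

We will use the averaging theorem of Seymour and Zaslavsky~\cite{Seymour}. Given a probability measure of full support on a path-connected space, and finitely many continuous integrable functions, there is a finite set on which the unweighted average of each function equals its integral.

\stmt{Theorem 6} Let $d,t\ge2$ be integers. There is a \textsc{povm} on $\mathbb{C}^d$ which is exceptional at order $t$ if and only if $(d,t)\ne(2,2)$. No rank one \textsc{povm} is exceptional.

\pf The last statement follows from Lemma~4. If $d=t=2$, depth $1$ makes $N_{(2)}$ a multiple of the identity, by the proof of that lemma. The only other block is one dimensional, so the \textsc{povm} is a design.

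For the remaining cases consider the real homogeneous polynomial
\begin{equation}
\delta(\rho)=\rho_{11}^{\,t-2}\bigl(\rho_{11}\rho_{22}-|\rho_{12}|^2\bigr)
\end{equation}
on Hermitian matrices. It vanishes on pure states, and it is not unitarily invariant. Indeed, starting from $\mathrm{diag}(2/3,1/3,0,\dots,0)$, its value is changed by exchanging the first two entries if $t\ge3$, and by exchanging the second and third if $d\ge3$.

Let $\mathrm{d}A$ be the normalized Lebesgue measure on the convex body $\mathcal{B}=\{A\colon0\le A\le I\}$. It is unitarily invariant and has mean $I/2$. The monomials of degrees $0$, $1$ and $t$ in the real coordinates of $A$ are linearly independent on $\mathcal{B}$. Their Gram matrix is therefore invertible, and we can find a real polynomial $h$ having any prescribed integrals against them. Comparing coefficients of the monomials in $\rho$, we may arrange that
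\begin{align}
&\int h(A)\,\mathrm{d}A=0,\qquad\int h(A)A\,\mathrm{d}A=0,\nonumber\\
&\int h(A)\bigl[\Tr(A\rho)\bigr]^t\,\mathrm{d}A=\delta(\rho).
\end{align}
For small $\epsilon>0$, $\mathrm{d}\mu=(1+\epsilon h)\,\mathrm{d}A$ is a probability measure of full support with mean $I/2$. Choose $A_1,\dots,A_m\in\mathcal{B}$ whose averages reproduce the $\mu$-integrals of all polynomials of degree at most $t$. The non-zero operators among $E_\alpha=2A_\alpha/m$ form a \textsc{povm}, with
\begin{equation}
Q(\rho)=\frac{2^t}{m^{t-1}}\left(\int\bigl[\Tr(A\rho)\bigr]^t\,\mathrm{d}A+\epsilon\,\delta(\rho)\right).
\end{equation}
So it has depth $1$ and is not a conical $t$-design. For Hermitian $Y\ne0$ the average of $[\Tr(A_\alpha Y)]^2$ is $\int[\Tr(AY)]^2\,\mathrm{d}\mu>0$. The \textsc{povm} is therefore informationally complete, and has no blind plane. $\square$

\vspace{6pt}
For $t=2$ and any $d\ge3$ there is a simple explicit example. Let $G_a$ run over the following $d^2-1$ operators: the three Pauli matrices on the span of $|1\rangle,|2\rangle$; the projectors $|l\rangle\langle l|$ with $l\ge3$; and
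\begin{equation}
\frac{|k\rangle\langle l|+|l\rangle\langle k|}{\sqrt2},\qquad
\frac{i|k\rangle\langle l|-i|l\rangle\langle k|}{\sqrt2}
\end{equation}
with $k<l$ and $l\ge3$. Summing squares gives $\sum_a[\Tr(G_a\rho)]^2=\Tr\rho^2-2\delta(\rho)$. So the $m=2(d^2-1)$ effects $(I\pm G_a)/m$ satisfy
\begin{equation}
Q(\rho)=\frac1m+\frac{2}{m^2}\Bigl(\Tr\rho^2-2\delta(\rho)\Bigr)
\end{equation}
on density matrices. This is constant on pure states, strictly smaller on mixed states (since $\delta\ge0$), and not unitarily invariant. The \textsc{povm} is therefore exceptional, and is a counterexample to the strengthening proposed in ref.~\cite{GA}.

A second example shows why blind planes and depths appear in Theorem~1. Let $\Gamma_1,\dots,\Gamma_5$ be anticommuting Hermitian unitaries on $\mathbb{C}^4$. For every real unit vector $u$ we have $(\sum_au_a\Gamma_a)^2=I$, so $\sum_a\langle\Gamma_a\rangle^2\le1$. Each term has Haar average $1/5$ over pure states, so equality holds on all of them (this is the Hopf map~\cite{Mosseri}). The \textsc{povm} $(I\pm\Gamma_a)/10$ thus has depth $1$ at order $2$. However, the eigenspaces of $\Gamma_1$ are blind planes. If two parties both use this \textsc{povm}, $H_2$ determines no monotone. If one uses it and the other uses a rank one 2-design, then (A) holds, even though the first \textsc{povm} is not informationally complete.

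One may ask how much depends on the definition of a monotone. For $0<t<\infty$, Lemmas~4 and~5 show that (A) follows as soon as $H_t$ determines any continuous local unitary invariant. In the original setting of ref.~\cite{GA} the discontinuous case is also independent of Eq.~\eqref{mono}.

\stmt{Proposition 7} Let $n=t=2$. Suppose both parties use the same \textsc{povm}, and that it is not a conical 2-design. Then $P$ is non-constant on the local unitary orbit of every entangled state. Every local unitary invariant which is a function of $P$ has the form $a+b\chi$.

\pf Write $Y^U=(U^\dagger)^{\otimes2}YU^{\otimes2}$, and let $\mathcal{W}$ be the complex span of the operators $N^U-N$. It is a representation of $\mathrm{U}(d)$ on which the scalars act trivially. Each irreducible component therefore contains the zero weight~\cite{Fulton}. So $\mathcal{W}$ is spanned by operators $Y^U$ for which $Y\in\mathcal{W}$ is fixed by the diagonal unitaries. Such a $Y$ also commutes with the swap, so it is diagonal in the real orthogonal basis formed by $|kk\rangle$ and $|kl\rangle\pm|lk\rangle$, $k<l$. Hence $Y^{\rm T}=Y$ and $(Y^U)^{\rm T}=Y^{\bar U}$. Thus $\mathcal{W}$ is closed under transposition.

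Let $\Lambda$ be the diagonal matrix of Schmidt coefficients of an entangled state. On its orbit $X=U\Lambda V^{\rm T}$, and Eq.~\eqref{cond} reads
\begin{equation}
P=\Tr\bigl(N^U\Lambda^{\otimes2}(N^V)^{\rm T}\Lambda^{\otimes2}\bigr).
\end{equation}
Suppose this is constant. Taking differences in both $U$ and $V$ gives $\Tr(Y\Lambda^{\otimes2}Z^{\rm T}\Lambda^{\otimes2})=0$ for all $Y,Z\in\mathcal{W}$. Choose $Z^{\rm T}=Y=N^U-N$, which is Hermitian. The trace is then the squared Hilbert--Schmidt norm of $(\Lambda^{1/2})^{\otimes2}Y(\Lambda^{1/2})^{\otimes2}$, so this operator vanishes. Consequently $Q(U\sigma U^\dagger)=Q(\sigma)$ for every $\sigma$ supported in the range of $\Lambda$. Since $\rank\Lambda\ge2$ the \textsc{povm} has depth $2$, and by Lemma~4 it is a conical 2-design. This contradiction proves the first statement.

Now let $M=f(P)$ be a local unitary invariant and let $\Psi$ be entangled. Choose $x$ strictly between two values of $P$ on the orbit of $\Psi$. By continuity $P$ takes the value $x$ on the orbit of every nearby state, so $M=f(x)$ near $\Psi$. The entangled vectors form the complement of a proper complex algebraic variety, which is connected. So $M$ is constant on them. $\square$

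\section{VI. OTHER MONOTONES}

We now compare the monotones $M_t$ with those already in the literature. By Eq.~\eqref{normmono} and Jensen's inequality, under (A) every concave non-increasing function of $\|\vec p\|_t$ is a monotone. This includes $\kappa-P$ and $\sqrt{\kappa-P}$.

A conical 2-design has $N=k_+I+k_-W$, where $W$ is the swap~\cite{GAconical}. If every party uses it, then
\begin{equation}
P=\sum_{T\subseteq\{1,\dots,n\}}k_+^{\,n-|T|}k_-^{\,|T|}\Tr\rho_T^2 ,
\end{equation}
where $\rho_T$ is the reduced state of the parties in $T$. For $n=2$, the monotone $\sqrt{(\kappa-P)/(k_+k_-)}$ is the concurrence, as found in ref.~\cite{GA}. For rank one designs $k_+=k_-$, and $1-P/\kappa$ is the concentratable entanglement~\cite{Beckey}, which is a quarter of the squared multipartite concurrence~\cite{Carvalho}. Coffman \emph{et al}~\cite{Coffman} obtained this quantity from local 2-design measurements on qubits.

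For rank one designs of higher order, $P$ is proportional to the $t$-th moment of the Husimi function over product states. These moments were studied by Sugita~\cite{Sugita}. Mintert and \.Zyczkowski~\cite{Mintert} showed that in the bipartite case they give monotones, as does the Wehrl entropy. Eq.~\eqref{normmono} covers effects of arbitrary rank and any number of parties. Theorem~1 also shows that their result on the Wehrl entropy has no counterpart with finitely many outcomes: the Shannon entropy of a finite product measurement never determines a monotone.

More recently, monotones have been built from permutation symmetries of several copies of a state~\cite{Liu,vanCleemput}, and conical 2-designs have been used to bound the concurrence of mixed states~\cite{Siudzinska,WangZhou,WangMa}. These results proceed from a given symmetric structure to an entanglement quantity, whereas Theorem~1 also identifies every local measurement for which the outcome entropy can play this role. A converse of a different kind is noted by Siudzi\'nska~\cite{Siudzinska}: among generalized equiangular measurements on a single system, the conical 2-designs are those whose index of coincidence is a function of the purity.

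The higher orders carry information which the second does not. For $n=t=2$ every design gives a function of the concurrence, and for $d\ge3$ the concurrence does not decide convertibility by local operations and classical communication (\textsc{locc}). The full family does.

\stmt{Corollary 8} Let $n=2$ and $d_1=d_2=d$. Then $\Psi$ can be converted with certainty into $\Phi$ by \textsc{locc} if and only if $\|\vec p(\Psi)\|_t\le\|\vec p(\Phi)\|_t$ for every integer $t\ge2$ and every conical $t$-design \textsc{povm}, used by both parties.

\pf The inequalities are necessary by Theorem~1. For the converse fix $1\le k<d$. Apply the averaging theorem to the invariant measure on the rank $k$ projectors, and to the polynomials of degree at most $t$. After a common rescaling the resulting projectors form a \textsc{povm} which is a conical $t$-design. Up to a positive factor independent of $\Psi$, its norm $\|\vec p(\Psi)\|_t$ is the $L^t$ norm of the continuous function
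\begin{equation}
w_\Psi(\Pi_1,\Pi_2)=\langle\Psi|\Pi_1\otimes\Pi_2|\Psi\rangle
\end{equation}
on pairs of rank $k$ projectors. Letting $t\to\infty$ in the assumed inequalities gives $\max w_\Psi\le\max w_\Phi$. Now $\max w_\Psi$ is the sum of the $k$ largest eigenvalues of $\rho_1$: this is an upper bound since $w_\Psi\le\Tr(\Pi_1\rho_1)$, and it is attained in the Schmidt bases. So the reduced spectrum of $\Psi$ is majorized by that of $\Phi$. By Nielsen's theorem~\cite{Nielsen} this is equivalent to convertibility. $\square$

\vspace{6pt}
For $n$ parties the same limit gives the largest expectation of a product of projectors of prescribed ranks. These are the monotones of Barnum and Linden~\cite{Barnum}.

\section{CONCLUSION}

We have classified the non-trivial finite local measurements for which a R\'enyi entropy of the outcomes determines an entanglement monotone on pure states. When the parties use a common \textsc{povm}, a monotone able to distinguish two entangled states exists exactly for the conical $t$-designs, whatever the number of parties. The only other possibility is a test of whether the state is entangled at all, and this occurs for every dimension and integer order except $d=t=2$. Both questions raised in ref.~\cite{GA} are thereby answered. It remains open whether Proposition~7 extends to more parties and higher orders, or whether further discontinuous examples appear there when monotonicity is required only under deterministic \textsc{locc}.

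\end{document}
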